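\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}

\newcommand{\FS}{\psi_{\mathrm{FS}}}
\newcommand{\Heff}{H_{\mathrm{eff}}}
\newcommand{\Hkin}{H_{\mathrm{kin}}^{\prime}}
\newcommand{\Et}{\widetilde{E}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{On the Plasmon Modes of the Effective Electron Gas Hamiltonian:\\ A Short Proof by Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Christiansen, Hainzl and Nam that multi-plasmon states are approximate eigenstates of the effective quasi-bosonic Hamiltonian of the electron gas. The many-body estimate is obtained by counting Slater determinants. The argument also improves the error for $M$ plasmons of momentum $k$ from $|k|^{-1}k_F^{1/2}M^{5/2}$ to $(|k|/k_F)^{1/6}M^{2}$.
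\end{abstract}

\tableofcontents

\section{Introduction}

Plasmons are the quantized density oscillations of an electron gas. Bohm and Pines \cite{BP} described them within the random phase approximation, and Sawada \cite{Saw} and Sawada--Brueckner--Fukuda--Brout \cite{SBFB} recast this theory by treating particle-hole pairs as bosons.

\medskip

In the mean-field regime, bosonization now has a rigorous basis. Benedikter, Nam, Porta, Schlein and Seiringer \cite{BNPSS} used it to compute the correlation energy for regular potentials, and Benedikter \cite{Ben} discussed the plasmon in the resulting bosonic theory. Christiansen, Hainzl and Nam \cite{CHN21} derived an effective Hamiltonian $\Heff$ which still acts on the fermionic space. In \cite{CHN22} they studied this operator for the unscaled Coulomb potential. They proved that creating $M\le k_F^{\varepsilon}$ identical plasmons, with $k_F$ the Fermi momentum and $\varepsilon<1$, produces an approximate eigenstate of $\Heff$. Christiansen's thesis \cite[Section 11]{Chr} extends this result to particles with spin and to $\varepsilon<2$, with the same error bound.

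\medskip

The purpose of this note is to give an elementary proof of the theorem of \cite{CHN22}. The proof there controls the failure of the bosonic commutation relations by a series of operator estimates. We instead expand the error in Slater determinants and count how often each determinant occurs. As in \cite{CHN22} the fermions are spinless. The argument covers all $\varepsilon<2$, and it gives an error which tends to zero for fixed $M$.

\section{The Effective Hamiltonian}

We recall the model, referring to \cite[Section 2]{CHN22} for its motivation. Let
\begin{equation}
B_F=\{p\in\Z^3 : |p|\le k_F\},\qquad N=|B_F|,\qquad \mathcal{H}_N=\bigwedge^{N}L^2(\mathbb{T}^3),
\end{equation}
where $\mathbb{T}^3=[0,2\pi]^3$. The operators $c_p^*$ and $c_p$ create and annihilate the plane wave of momentum $p\in\Z^3$, and they obey the canonical anticommutation relations (CAR). The Fermi state $\FS$ is the Slater determinant of the plane waves with momenta in $B_F$.

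The Slater determinants of plane waves form an orthonormal basis of $\mathcal{H}_N$. Each is specified, up to sign, by its \emph{particles} (the occupied momenta outside $B_F$) and its \emph{holes} (the empty momenta inside $B_F$).

For $k\in\Z^3_*=\Z^3\setminus\{0\}$, let $L_k=(B_F+k)\setminus B_F$ be the \emph{lune}, and let $(e_p)_{p\in L_k}$ be the standard basis of $\ell^2(L_k)$. For $p\in L_k$ and $\phi=\sum_p\phi_pe_p\in\ell^2(L_k)$ we set
\begin{equation}
b_{k,p}^*=c_p^*c_{p-k},\qquad b_{k,p}=c_{p-k}^*c_p,\qquad b_k^*(\phi)=\sum_{p\in L_k}\phi_p\,b_{k,p}^* .
\end{equation}
Thus $b_{k,p}^*$ creates the particle $p$ and the hole $p-k$. By the CAR, all the $b_{k,p}^*$ commute with one another and square to zero.

Given Fourier coefficients $\hat V_k\ge0$ of an interaction potential, define on $\ell^2(L_k)$
\begin{equation}
h_ke_p=\lambda_{k,p}e_p,\qquad \lambda_{k,p}=\tfrac12\left(|p|^2-|p-k|^2\right)>0,\qquad v_k=\sqrt{\frac{\hat V_k}{2(2\pi)^3}}\sum_{p\in L_k}e_p,
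\end{equation}
and
\begin{equation}\label{eq:E}
\Et_k=\left(h_k^2+2\,|h_k^{1/2}v_k\rangle\langle h_k^{1/2}v_k|\right)^{1/2},\qquad A_k=2(\Et_k-h_k).
\end{equation}
The effective Hamiltonian is
\begin{equation}\label{eq:Heff}
\Heff=\Hkin+\sum_{l\in\Z^3_*}\sum_{p\in L_l}b_l^*(A_le_p)\,b_{l,p},\qquad \Hkin=\sum_{p\in\Z^3}|p|^2c_p^*c_p-\sum_{p\in B_F}|p|^2 .
\end{equation}
Its kinetic part satisfies
\begin{equation}\label{eq:kin}
\Hkin\FS=0,\qquad [\Hkin,b_k^*(\phi)]=b_k^*(2h_k\phi).
\end{equation}
We only apply $\Heff$ to finite linear combinations of plane wave Slater determinants. On such vectors the sums in \eqref{eq:Heff} have finitely many nonzero terms.

\section{Main Result}

Throughout, $C$ denotes a positive constant which depends only on the coupling constant $g$ below and may change from line to line.

\begin{thm}\label{thm:main}
Let $\hat V_k=g|k|^{-2}$ with $g>0$, and fix $\delta\in(0,\frac12)$ and $\varepsilon\in(0,2)$. For all sufficiently large $k_F$, all $k\in\Z^3_*$ with $|k|\le k_F^{\delta}$ and all integers $1\le M\le k_F^{\varepsilon}$, the following holds.

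The largest eigenvalue $\epsilon_k$ of $2\Et_k$ is simple. If $\varphi$ is a corresponding normalized eigenvector, then $\Psi_M=b_k^*(\varphi)^M\FS$ is nonzero, and $\hat\Psi_M=\Psi_M/\|\Psi_M\|$ satisfies
\begin{equation}\label{eq:main}
\big\|(\Heff-M\epsilon_k)\hat\Psi_M\big\|\le C\left(\frac{|k|}{k_F}\right)^{\frac16}M(M-1).
\end{equation}
Moreover,
\begin{equation}\label{eq:disp}
0\le\epsilon_k-\sqrt{8\langle v_k,h_kv_k\rangle+4\frac{\langle v_k,h_k^3v_k\rangle}{\langle v_k,h_kv_k\rangle}}\le Ck_F^{-\frac12}|k|^4 .
\end{equation}
\end{thm}

We add two remarks.

\medskip

{\bf 1.} Theorem \ref{thm:main} contains \cite[Theorem 1]{CHN22}. That theorem asserts the expansion \eqref{eq:disp} and, for $\varepsilon<1$, the bound \eqref{eq:main} with right-hand side a constant times $|k|^{-1}\sqrt{k_F}\,M^{5/2}$. Since $|k|\le\sqrt{k_F}$, for large $k_F$ we have
\[
C(|k|/k_F)^{\frac16}\le Ck_F^{-\frac1{12}}\le1\le|k|^{-1}\sqrt{k_F}.
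\]

{\bf 2.} The eigenvalue $\epsilon_k$ is of order $k_F^{3/2}$. The error in \eqref{eq:main} is therefore small compared with $M\epsilon_k$ when $M\ll k_F^{5/3}|k|^{-1/6}$, whereas the bound of \cite{CHN22} needs $M\ll(k_F|k|)^{2/3}$. We do not claim that our exponents are optimal.

\bigskip

{\bf Outline of the proof:} In Section \ref{sec:many} we write $(\Heff-M\epsilon_k)\Psi_M$ as an explicit sum of Slater determinants, none of which occurs more than $2M(M-1)$ times. One application of the Cauchy--Schwarz inequality then bounds its norm by a weighted sum of the column norms $\|A_le_p\|^2$. In Section \ref{sec:one} we read these norms off from the diagonal of $\Et_l^2$, and we derive all that is needed about $\varphi$ and $\epsilon_k$ from a single pointwise bound. Section \ref{sec:end} combines the two parts.

The counting argument and the use of individual columns are the new steps. They replace the number operator estimates, the normal ordering of the squared error operator, the integral formula for $\Et_l-h_l$ and the estimates on the size of the lunes in \cite{CHN22}. Ingredients which are already known are credited, and proved, where they occur. Beyond basic linear algebra we use only that $N/k_F^3\to4\pi/3$ and that the square root is operator monotone: $0\le X\le Y$ implies $X^{1/2}\le Y^{1/2}$ \cite[Chapter V]{Bha}.

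\section{Analysis of the Plasmon States}\label{sec:many}

In this section the coefficients $\hat V_l\ge0$ and the momentum $k\in\Z^3_*$ are arbitrary, and $\varphi$ is any normalized eigenvector of $2\Et_k$, with eigenvalue $\epsilon$. We put $\varphi_p=0$ for $p\notin L_k$ and $\Psi_m=b_k^*(\varphi)^m\FS$.

For $p,q\in L_k$, the particle $p$ and the hole $q-k$ form a pair of momentum
\begin{equation}\label{eq:l}
l=l(p,q)=p-q+k .
\end{equation}
As $p\notin B_F$ and $p-l=q-k\in B_F$, we have $l\ne0$ and $p\in L_l$. We may therefore define $\sigma\ge0$ by
\begin{equation}\label{eq:sigma}
\sigma^2=\sum_{p,q\in L_k}|\varphi_p|^2|\varphi_q|^2\,\big\|A_{l(p,q)}e_p\big\|^2 .
\end{equation}

\begin{prop}\label{prop:many}
If $M\ge1$ and $M\|\varphi\|_\infty^2\le\frac12$, then $\Psi_M\ne0$ and
\[
\|(\Heff-M\epsilon)\Psi_M\|\le\sqrt8\,M(M-1)\,\sigma\,\|\Psi_M\| .
\]
\end{prop}

The proof occupies the next three subsections.

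\subsection{The Norm of $\Psi_M$}

For $S\subset L_k$ write $\varphi_S=\prod_{s\in S}\varphi_s$ and $b_S^*=\prod_{s\in S}b_{k,s}^*$. The vectors $b_S^*\FS$ are orthonormal. Since the $b_{k,s}^*$ commute and square to zero,
\begin{equation}\label{eq:expand}
\Psi_m=m!\sum_{|S|=m}\varphi_S\,b_S^*\FS,\qquad \|\Psi_m\|^2=(m!)^2\sum_{|S|=m}|\varphi_S|^2 .
\end{equation}
A set with $m$ elements arises in $m$ ways by adding a point to a set with $m-1$ elements. Hence, for $1\le m\le M$,
\[
m\sum_{|S|=m}|\varphi_S|^2=\sum_{|S|=m-1}|\varphi_S|^2\Big(1-\sum_{p\in S}|\varphi_p|^2\Big)\ge\frac12\sum_{|S|=m-1}|\varphi_S|^2 ,
\]
that is,
\begin{equation}\label{eq:ratio}
\|\Psi_m\|^2\ge\frac m2\,\|\Psi_{m-1}\|^2 .
\end{equation}
In particular $\Psi_M\neq0$. The expansion \eqref{eq:expand} and ratio bounds such as \eqref{eq:ratio} are standard in the theory of composite bosons \cite{Law,COW}.

\subsection{Applying the Effective Hamiltonian}

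Let $p\notin B_F$ and $r\in B_F$. The CAR give
\[
[c_p,b_k^*(\varphi)]=\varphi_p\,c_{p-k},\qquad [c_r^*,b_k^*(\varphi)]=-\varphi_{r+k}\,c_{r+k}^* .
\]
When nonzero, the right-hand sides create a hole and a particle respectively, so they commute with $b_k^*(\varphi)$. Since $c_p\FS=c_r^*\FS=0$, it follows that
\[
c_p\Psi_m=m\varphi_p\,c_{p-k}\Psi_{m-1},\qquad c_r^*\Psi_m=-m\varphi_{r+k}\,c_{r+k}^*\Psi_{m-1}.
\]
Now let $l\in\Z^3_*$ and $p\in L_l$, and put $q=p-l+k$. Using the first formula, and then the second with $r=p-l$, we find
\begin{align}
b_{l,p}\Psi_M&=M\varphi_p\left(\delta_{k,l}-c_{p-k}c_{p-l}^*\right)\Psi_{M-1}\nonumber\\
&=\delta_{k,l}M\varphi_p\Psi_{M-1}-M(M-1)\,\varphi_p\varphi_q\,c_q^*c_{p-k}\Psi_{M-2}.\label{eq:bPsi}
\end{align}
The last term is absent if $M=1$, and it vanishes unless $p,q\in L_k$.

Insert \eqref{eq:bPsi} into \eqref{eq:Heff}. The first term contributes $Mb_k^*(A_k\varphi)\Psi_{M-1}$, while $\Hkin\Psi_M=Mb_k^*(2h_k\varphi)\Psi_{M-1}$ by \eqref{eq:kin}. These add up to $M\epsilon\Psi_M$, because $(A_k+2h_k)\varphi=\epsilon\varphi$. This proves Proposition \ref{prop:many} for $M=1$. For $M\ge2$ we sum the second term over $(p,q)$ in place of $(l,p)$ and obtain
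\begin{equation}\label{eq:identity}
(\Heff-M\epsilon)\Psi_M=-M(M-1)\,\Phi,\qquad \Phi=\sum_{p,q\in L_k}\varphi_p\varphi_q\,b_l^*(A_le_p)\,c_q^*c_{p-k}\Psi_{M-2},
\end{equation}
with $l=l(p,q)$ as in \eqref{eq:l}. The same error vector is derived in \cite[Section 4.2]{CHN22} from the approximate bosonic commutation relations.

\subsection{Counting Slater Determinants}

By \eqref{eq:expand},
\begin{equation}\label{eq:Phi}
\Phi=(M-2)!\sum_{p,q\in L_k}\ \sum_{p'\in L_l}\ \sum_{|S|=M-2}\varphi_p\varphi_q\varphi_S\,\langle e_{p'},A_le_p\rangle\;b_{l,p'}^*\,c_q^*c_{p-k}\,b_S^*\FS .
\end{equation}
The squared moduli of the scalar coefficients, including the factor $(M-2)!$, sum to $\sigma^2\|\Psi_{M-2}\|^2$. Each vector $b_{l,p'}^*c_q^*c_{p-k}b_S^*\FS$ is either zero or, up to sign, the Slater determinant with
\[
\text{the $M$ particles }\ \{p',q\}\cup S\qquad\text{and the $M$ holes }\ \{p'-l,\,p-k\}\cup(S-k).
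\]

A given determinant arises from at most $2M(M-1)$ tuples $(p,q,p',S)$. Indeed, there are at most $M(M-1)$ ways to choose $p'$ and $q$ among its particles. The remaining particles form $S$, and then $p-k$ must be one of the two holes outside $S-k$.

Applying the Cauchy--Schwarz inequality to the total coefficient of each determinant, and then \eqref{eq:ratio} twice, we get
\[
\|\Phi\|^2\le2M(M-1)\,\sigma^2\|\Psi_{M-2}\|^2\le8\sigma^2\|\Psi_M\|^2 .
\]
Together with \eqref{eq:identity} this proves Proposition \ref{prop:many}. $\hfill\square$

\section{One-Body Estimates}\label{sec:one}

We return to the Coulomb potential, and $\varphi$ is now a normalized eigenvector for the largest eigenvalue $\epsilon_k$ of $2\Et_k$.

\begin{prop}\label{prop:one}
If $|k|\le k_F^\delta$ with $\delta\in(0,\frac12)$ and $k_F$ is sufficiently large, then $\epsilon_k$ is simple, \eqref{eq:disp} holds, and
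\[
\|\varphi\|_\infty^2\le\frac{4}{k_F^2|k|},\qquad \sigma^2\le C\left(\frac{|k|}{k_F}\right)^{\frac13}.
\]
\end{prop}

We need two facts about the lune. First, for $p,q\in L_k$ and $l=l(p,q)$,
\begin{equation}\label{eq:shell}
2\lambda_{l,p}=|p|^2-|q-k|^2\le(k_F+|k|)^2-(k_F-|k|)^2=4k_F|k|=:\Lambda .
\end{equation}
The case $p=q$ gives $2h_k\le\Lambda$. Second, the map $p\mapsto k-p$ preserves $B_F\cap(B_F+k)$ and reverses the sign of $|p|^2-|p-k|^2$. This yields the familiar $f$-sum rule
\begin{equation}\label{eq:sumrule}
\sum_{p\in L_k}2\lambda_{k,p}=\sum_{p\in B_F+k}\left(|p|^2-|p-k|^2\right)=\sum_{r\in B_F}\left(2k\cdot r+|k|^2\right)=N|k|^2 .
\end{equation}

\subsection{The Plasmon Eigenvector and Its Eigenvalue}

As in \cite[Section 5.1]{CHN22}, we exploit that $\Et_k^2-h_k^2$ has rank one. Let $u$ be the normalization of $h_k^{1/2}v_k$. By \eqref{eq:E} and \eqref{eq:sumrule},
\begin{equation}\label{eq:rankone}
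(2\Et_k)^2=(2h_k)^2+\omega^2|u\rangle\langle u|,\qquad \omega^2=8\langle v_k,h_kv_k\rangle=\frac{2gN}{(2\pi)^3},\qquad u_p^2=\frac{2\lambda_{k,p}}{N|k|^2}.
\end{equation}
We take $k_F$ so large that $N\ge4k_F^3$ and $t:=\Lambda^2/\omega^2\le\frac12$, which is possible since $t\le Ck_F^{2\delta-1}$. Then $u_p^2\le(k_F^2|k|)^{-1}$ by \eqref{eq:shell}.

The square root in \eqref{eq:disp} equals $\mu:=(\omega^2+\|2h_ku\|^2)^{1/2}=\|2\Et_ku\|$, so $\epsilon_k\ge\mu\ge\omega$. By \eqref{eq:rankone},
\[
\left(\epsilon_k^2-4\lambda_{k,p}^2\right)\varphi_p=\omega^2\langle u,\varphi\rangle\,u_p ,
\]
and the bracket on the left is at least $(1-t)\omega^2>0$. Hence $\varphi$ is a multiple of $(\epsilon_k^2-4h_k^2)^{-1}u$, so that $\epsilon_k$ is simple, and
\begin{equation}\label{eq:pointwise}
|\varphi_p|\le\frac{u_p}{1-t}\le2u_p .
\end{equation}
This proves the bound on $\|\varphi\|_\infty$. Since $(1-t)^{-2}\le1+6t$ on $[0,\frac12]$, it also gives
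\[
\epsilon_k^2=\omega^2|\langle u,\varphi\rangle|^2+\|2h_k\varphi\|^2\le\omega^2+(1+6t)\|2h_ku\|^2\le\mu^2+6t\Lambda^2 .
\]
Dividing $\epsilon_k^2-\mu^2$ by $\epsilon_k+\mu\ge2\omega$, we obtain $0\le\epsilon_k-\mu\le3\Lambda^4/\omega^3\le Ck_F^{-1/2}|k|^4$, which is \eqref{eq:disp}.

\subsection{Estimating $\sigma$}

From $\Et_l^2\ge h_l^2$ we have $\Et_l\ge h_l$, and so $\langle e_p,\Et_le_p\rangle\ge\lambda_{l,p}$ for $p\in L_l$. Therefore
\begin{align}
\|(\Et_l-h_l)e_p\|^2&=\langle e_p,\Et_l^2e_p\rangle-2\lambda_{l,p}\langle e_p,\Et_le_p\rangle+\lambda_{l,p}^2\nonumber\\
&\le\langle e_p,(\Et_l^2-h_l^2)e_p\rangle=\frac{\lambda_{l,p}\hat V_l}{(2\pi)^3}.\label{eq:column}
\end{align}
Summed over $p$, this is one of the Hilbert--Schmidt bounds of \cite[Section 5]{CHN22}. However, $\sigma$ involves only columns for which \eqref{eq:shell} holds, and these satisfy $\|A_le_p\|^2\le Ck_F|k|\,|l|^{-2}$.

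For fixed $p$ the map $q\mapsto l(p,q)$ is injective. Treating $|l|>R$ and $|l|\le R$ separately, with $R=(k_F^2|k|)^{1/3}$, we find
\[
\sum_{q\in L_k}\frac{|\varphi_q|^2}{|l(p,q)|^2}\le\frac1{R^2}+\|\varphi\|_\infty^2\sum_{0<|l|\le R}\frac1{|l|^2}\le\frac1{R^2}+\frac{4}{R^3}\,CR\le\frac{C}{R^2}.
\]
As $\sum_p|\varphi_p|^2=1$, we conclude that $\sigma^2\le Ck_F|k|R^{-2}=C(|k|/k_F)^{1/3}$. This proves Proposition \ref{prop:one}. $\hfill\square$

\section{Conclusion}\label{sec:end}

\textbf{Proof of Theorem \ref{thm:main}:} Proposition \ref{prop:one} gives the statements about $\epsilon_k$. It also shows that $M\|\varphi\|_\infty^2\le4k_F^{\varepsilon-2}\le\frac12$ for large $k_F$. Thus Proposition \ref{prop:many} applies, so $\Psi_M\ne0$ and
\[
\big\|(\Heff-M\epsilon_k)\hat\Psi_M\big\|\le\sqrt8\,M(M-1)\,\sigma\le C\left(\frac{|k|}{k_F}\right)^{\frac16}M(M-1).
\]
$\hfill\square$

\end{document}
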